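\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{The two-point function of multicolored planar hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distance-dependent two-point function of planar hypermaps whose dark and light faces have bounded degrees, all multiples of an integer $m$. Faces receive arbitrary degree-dependent weights, and a vertex at distance $d$ from the origin receives a weight $t_d$. These hypermaps have a canonical vertex coloring in $m$ colors, and color-dependent weights correspond to $m$-periodic sequences $(t_d)$. For such weights we express the two-point function by ratios of explicit determinants of fixed size. When $(t_d)$ is only eventually $m$-periodic, the same determinants with deformed amplitudes give the solution at large distances, and the two-point function remains algebraic. We then prove a converse. If the face weights are independent variables and the colors are refined according to the distance, in any way that is not eventually $m$-periodic, the two-point function is not even D-finite.
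\end{abstract}

\maketitle

\section{Introduction}

Among the quantities that describe the metric of random planar maps, the distance-dependent two-point function has a special status, because it can be computed exactly for maps of finite size. It counts maps with two marked points lying a given distance apart. Bouttier, Di Francesco and Guitter \cite{BDG03} found that, when face degrees are bounded, it is governed by a ratio of four determinants whose size does not depend on the distance. This form was later derived from continued fractions \cite{BG12}, and from multicontinued fractions in the case of Eulerian triangulations \cite{AB12}.

The formula has since been extended in two directions. Fusy and Guitter \cite{FG} proved that it survives, for bipartite maps, when black and white vertices are weighted differently. They also guessed a solution for Eulerian triangulations with three vertex weights, and suggested looking at general constellations. Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO} obtained the formula for hypermaps with arbitrary bounded degrees on both kinds of faces, all vertices having the same weight.

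In a pointed bipartite map, the color of a vertex is the parity of its distance to the origin. The result of \cite{FG} is therefore a statement about \emph{distance-dependent vertex weights}, and one may ask which other weights of this kind can be handled. The aim of this paper is to answer this question for hypermaps whose dark and light faces have degrees that are multiples of $m$, at most $p$ and $q$ respectively. Let $t_d$ be the weight of a vertex at distance $d$. We obtain three results.
\begin{enumerate}
\item If $(t_d)$ is $m$-periodic, the two-point function is given by explicit determinants of size $(pq-p-q)/m$. The setting of \cite{FG} is $m=p=2$, and that of \cite{BEGO} is $m=1$.
\item If finitely many weights are changed arbitrarily, the formula still holds at large distances after a deformation of the determinants, and the two-point function is algebraic at all distances.
\item Conversely, partition the distances into finitely many classes, each with its own variable, and let the face weights be independent variables. The two-point function is algebraic if \emph{and only if} the partition is eventually $m$-periodic. Otherwise it is not D-finite. For $m\geq4$ we assume here that the partition refines the $m$ colors.
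\end{enumerate}
In particular, for bipartite maps the bicoloring is the finest weighting by distance with an algebraic solution, up to finitely many changes.

From \cite{BEGO} we take the matrix form of the equations for mobiles, their commutation relation, and the idea of building determinants on the double points of a spectral curve. For colored hypermaps, the curve itself appears in the work of Bonzom, Chapuy, Charbonnier and Garcia-Failde \cite{BCCG}, which builds on the slice decomposition of Albenque and Bouttier \cite{AB25}. Our two constructions are formal versions of classical tools of soliton theory, the Darboux transformation \cite{MS} and the Marchenko factorization \cite{Te}. Solutions with free amplitudes go back to \cite{BDG03}, and Bousquet-M\'elou \cite{BM} used one to give a special weight to a single label in embedded trees.

The plan is as follows. Section~\ref{sec:setup} defines the two-point function, recalls the equations that determine it, and describes their large distance limit. Section~\ref{sec:det} introduces the determinants, solves the equations for periodic and then for eventually periodic weights, and proves algebraicity. These results are collected in Section~\ref{sec:final} as Theorem~\ref{thm:main}, with some special cases. Section~\ref{sec:converse} proves the converse, Theorem~\ref{thm:converse}, and Section~\ref{sec:conclusion} lists what is left open. Two technical lemmas are proved in Appendices~\ref{app:nodes} and~\ref{app:lambert}.

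\section{Hypermaps and recursive equations}\label{sec:setup}

\subsection{Hypermaps and their two-point function}

A \emph{hypermap} is a planar map whose faces are dark or light, every edge separating a dark face from a light one. Edges are oriented with the dark face on their right. A hypermap is \emph{pointed} if it has a marked vertex, the \emph{origin}. The \emph{distance} of a vertex is then the length of a shortest oriented path from the origin to it. When all dark faces have degree $2$, squeezing them into edges gives an ordinary map with its graph distance.

We fix $m\geq1$ and two positive multiples $p,q$ of $m$, and we assume that
\[
N=\frac{pq-p-q}{m}\geq1 .
\]
This only excludes $p=1$, $q=1$ and $p=q=2$. All face degrees are multiples of $m$. A dark face of degree $k\leq p$ has weight $\eps\tilde g_k$, and a light face of degree $k\leq q$ has weight $\eps g_k$. Each vertex at distance $d\geq1$ has weight $t_d$, and the origin has weight $1$. The \emph{two-point function} $G_i$, $i\geq1$, is the generating function of pointed hypermaps with a marked edge going from distance $i-1$ to distance $i$.

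By planarity, the vertices can be colored by $\ZZ/m\ZZ$ so that the color increases by $1$ along each edge. If the origin has color $0$, the color of a vertex is its distance modulo $m$. Color-dependent weights are thus the same thing as $m$-periodic sequences $(t_d)$.

The weights lie in an algebraically closed field $\Bbbk$ of characteristic $0$, so they may be numbers or indeterminates. We assume that $g_q$, $\tilde g_p$ and all $t_d$ are nonzero. The variable $\eps$ counts faces. We work in the completion $\KK$ of the field of Puiseux series in $\eps$ over $\Bbbk$. This field is algebraically closed and has an ultrametric absolute value, trivial on $\Bbbk$, with $|\eps|<1$. An element is \emph{integral} if its absolute value is at most $1$, and $a\sim b$ means $|a-b|<|b|$. Vectors and matrices are measured by the supremum norm.

\subsection{Recursive equations}

We use the bijection of \cite{BDG04}, in the form recalled in \cite[Section~2]{BEGO}. It sends pointed hypermaps to \emph{mobiles} with smallest label $0$. Mobiles are plane trees with nonnegative labels on some vertices and on flags along some edges. Their defining rules are invariant under a shift of the labels, and the smallest label occurs only on flags. The unlabeled vertices stand for the faces. The labeled vertices stand for the vertices other than the origin, the label being the distance. The corners at vertices labeled $i$ stand for the edges going from distance $i-1$ to distance $i$. All our weights are therefore local on mobiles.

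Let $R_i$ be $t_i$ plus the generating function of all mobiles with a marked corner at a vertex labeled $i$. Removing the mobiles whose smallest label is positive gives
\begin{equation}\label{eq:G}
G_1=R_1-t_1,\qquad G_i=R_i(t_1,t_2,\dots)-R_{i-1}(t_2,t_3,\dots)\quad(i\geq2).
\end{equation}
A mobile with a marked corner is a sequence of mobiles planted at a leaf. Hence $\log(R_i/t_i)$ counts cyclic sequences, that is, mobiles with a marked unweighted vertex labeled $i$, with their symmetry factor. Marking a second vertex shows that
\begin{equation}\label{eq:sym}
\frac{\partial\log R_i}{\partial t_d}=\frac{\partial\log R_d}{\partial t_i}\qquad(i\neq d).
\end{equation}

Set $V(y)=\eps\sum_kg_ky^{k-1}$ and $\tilde V(y)=\eps\sum_k\tilde g_ky^{k-1}$. The generating functions of mobiles and half-mobiles form two matrices $P,Q$, indexed by $i,j\geq0$, with $P_{i,i-1}=R_i$. They satisfy
\begin{equation}\label{eq:sys}
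\begin{aligned}
&P_{ij}=0\ \ (j<i-1),\qquad Q_{ij}=0\ \ (j>i+1),\qquad Q_{i,i+1}=1,\\
&\big(Q-V(P)\big)_{ij}=0\ \ (j\leq i),\\
&\big(P-\tilde V(Q)\big)_{ij}=0\ \ (j\geq i),\qquad \big(P-\tilde V(Q)\big)_{i,i-1}=t_i .
\end{aligned}
\end{equation}
These equations are derived in \cite[Section~2.2]{BEGO} for $t_i=1$. The only change here is that an isolated vertex labeled $i$ is counted by $t_i$.

The system writes each unknown entry as a constant plus $\eps$ times a polynomial in the entries. It is thus a contraction, and it has \emph{exactly one solution with integral entries}. Iterating it shows that $P_{ij}=0$ unless $j-i\in\{-1,m-1,\dots,p-1\}$, and that $Q_{ij}=0$ unless $i-j\in\{-1,m-1,\dots,q-1\}$.

As noted in \cite{BEGO}, the commutator $[P,Q]=[P-\tilde V(Q),Q]$ is lower triangular, while $[P,Q]=[P,Q-V(P)]$ is upper triangular. The first expression gives its diagonal:
\begin{equation}\label{eq:comm}
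[P,Q]=\operatorname{diag}(t_i-t_{i+1}),\qquad\text{with } t_0=0 .
\end{equation}

\subsection{The large distance limit}

Let $(\theta_j)_{j\in\ZZ}$ be an $m$-periodic sequence of nonzero weights. Consider \eqref{eq:sys} with indices in $\ZZ$ and with $\theta$ in place of $t$. Its unique integral solution $\bP,\bQ$ is invariant under a shift of both indices by $m$, and $[\bP,\bQ]=\operatorname{diag}(\theta_j-\theta_{j+1})$. We write $\bR_j=\bP_{j,j-1}$.

Modulo a fixed power of $\eps$, an entry depends only on the equations within a bounded range of its indices. So if $t_d=\theta_d$ for large $d$, the $i$th rows of $P-\bP$ and $Q-\bQ$ tend to $0$ as $i\to\infty$.

Introduce the Laurent polynomials, $m$-periodic in $j$,
\[
A_j(u)=\sum_{k=0}^{q/m}\bQ_{j,j+1-mk}\,u^{-k},\qquad B_j(u)=\sum_{k=0}^{p/m}\bP_{j,j-1+mk}\,u^{k}.
\]
If a sequence $f$ satisfies $f_{j+m}=uf_j$, then $(\bQ f)_j=A_jf_{j+1}$ and $(\bP f)_j=B_jf_{j-1}$. The equations for $\bP,\bQ$ thus become the finite system
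\begin{equation}\label{eq:AB}
\begin{aligned}
A_j&=1+\eps\sum_kg_k\big[u^{-k/m}B_jB_{j-1}\cdots B_{j-k+2}\big]_{<0},\\
B_j&=\theta_j+\eps\sum_k\tilde g_k\big[u^{k/m}A_jA_{j+1}\cdots A_{j+k-2}\big]_{\geq0},
\end{aligned}
\end{equation}
where the brackets select the negative and the nonnegative powers of $u$. Up to normalization, this is the system of \cite{BCCG}. We set
\[
X(u)=u\,A_0A_1\cdots A_{m-1},\qquad H(u)=A_{j-1}B_j-\theta_j .
\]
By the commutation relation, $H$ does not depend on $j$. If $S$ is the shift matrix, with entries $S_{j,j+1}=1$, then
\begin{equation}\label{eq:toeplitz}
\bQ^m=X(S^m),\qquad \bP\bQ-\operatorname{diag}(\theta_j)=H(S^m).
\end{equation}

\section{Computation of the determinants}\label{sec:det}

\subsection{Double points and Casorati determinants}

Put $\gamma=(p+q)/(mN)$. The following lemma is proved in Appendix~\ref{app:nodes}.

\begin{lem}\label{lem:nodes}
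\textup{(i)} The system $X(u)=X(v)$, $H(u)=H(v)$ has exactly $N$ solutions $(u_a,v_a)$ with $0<|u|<1<|v|$, and they are simple. For all $j$ and all $a\neq b$,
\[
|u_a|=|\eps|^{p/N},\quad |v_a|=|v_a-v_b|=|\eps|^{-q/N},\quad |A_j(u_a)|=|\eps|^{-\gamma},\quad |A_j(v_a)|=1 .
\]
\textup{(ii)} The Laurent polynomials $\Delta X=\frac{X(u)-X(v)}{u-v}$ and $\Delta H=\frac{H(u)-H(v)}{u-v}$ have finitely many common zeros in $(\KK^*)^2$.
\end{lem}

Define a sequence $f(u)=(f_j(u))_{j\in\ZZ}$ by
\begin{equation}\label{eq:f}
f_{-1}=1,\qquad f_j=A_jf_{j+1}\quad(-m\leq j\leq-2),\qquad f_{j+m}=uf_j .
\end{equation}
Let $\xi_j=X(u)$ if $j\equiv-1\pmod m$, and $\xi_j=1$ otherwise. Then
\begin{equation}\label{eq:eigen}
(\bQ f)_j=\xi_jf_j,\qquad(\bP f)_j=\frac{H(u)+\theta_j}{\xi_{j-1}}\,f_j .
\end{equation}
The multipliers depend on $u$ only through $X(u)$ and $H(u)$, so they are the same for $f(u_a)$ and $f(v_a)$. Given \emph{amplitudes} $\lambda_1,\dots,\lambda_N\in\KK$, the relations \eqref{eq:eigen} therefore also hold for the sequence $s^{(a)}=f(v_a)-\lambda_af(u_a)$. We set
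\begin{equation}\label{eq:tau}
\tau_n=\det_{\substack{1\leq a\leq N\\0\leq b<N}}\big(s^{(a)}_{n+mb}\big)
=\det_{\substack{1\leq a\leq N\\0\leq b<N}}\Big(f_n(v_a)\,v_a^b-\lambda_af_n(u_a)\,u_a^b\Big).
\end{equation}

By Lemma~\ref{lem:nodes}, $|f_n(u_a)/f_n(v_a)|=|\eps|^{\gamma(n+1)}$. Moreover the Vandermonde determinant of the $v_a$ has the same absolute value as each of its terms. Consequently
\begin{equation}\label{eq:asym}
\tau_n\sim\prod_af_n(v_a)\prod_{a<b}(v_b-v_a)\neq0\qquad\text{as soon as }|\lambda_a|\,|\eps|^{\gamma(n+1)}<1\text{ for all }a.
\end{equation}

The \emph{bottom} and the \emph{top} of a finitely supported row vector are the smallest and the largest index in its support. For $n$ as in \eqref{eq:asym}, there is a unique row vector $D_n$ supported on $\{n,n+m,\dots,n+mN\}$ that has top entry $1$ and annihilates all the $s^{(a)}$. By Cramer's rule, its bottom entry is
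\[
\beta_n=(-1)^N\tau_{n+m}/\tau_n\sim(-1)^Nv_1\cdots v_N .
\]
Its entry at $n+mb$ is a minor divided by $\tau_n$, and bounding this minor term by term gives the bound $|v_1|^{N-b}$. Hence $D_n/\beta_n$ is integral.

\subsection{Periodic weights}\label{sec:periodic}

Assume that $t_d=\theta_d$ for all $d\geq1$, and take all $\lambda_a=1$. Then $s^{(a)}_{-1}=0$, and \eqref{eq:asym} holds for all $n\geq0$. We construct an integral solution of \eqref{eq:sys}.

Let $W$ be the space of finitely supported row vectors on $\ZZ$ that annihilate the restriction of each $s^{(a)}$ to each residue class modulo $m$. By \eqref{eq:eigen}, $W$ is stable under right multiplication by $\bP$ and $\bQ$. It contains the $D_n$ and the unit vector $e_{-1}$, hence also
\[
E_b=e_{-1}\bP^b\qquad(b\geq0).
\]
The vector $E_b$ is integral. Its bottom is $-1-b$, with an entry of absolute value $1$, and its top is at most $-1+b(p-1)$.

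The $D_n$ ($n\geq0$) and the $E_b$ form a basis of $W$. They are independent because their bottoms are distinct. To see that they span, start from a vector of $W$. Subtract multiples of the $E_b$ to move its support into $[0,\infty)$, and then multiples of the $D_n$ to move it into $[0,mN-1]$. What remains is zero, because $\tau_0,\dots,\tau_{m-1}$ are nonzero. Note that a vector of $W$ with bottom $r$ involves only basis vectors with bottom at least $r$.

We may therefore \emph{define} matrices $P$ and $Q$, indexed by $n,j\geq0$, by
\begin{equation}\label{eq:defPQ}
D_n\bP\in\sum_jP_{nj}D_j+\KK E_0,\qquad
D_n\bQ\in\sum_jQ_{nj}D_j+\sum_{b=0}^{q-2}\KK E_b .
\end{equation}
Eliminating from the bottom shows that an integral vector of $W$ has integral coordinates in the basis $(D_n/\beta_n,E_b)$. Since $|\beta_n|$ does not depend on $n$, the entries of $P$ and $Q$ are integral. We now check the three lines of \eqref{eq:sys}.

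\emph{First line.} Comparing bottoms gives $P_{nj}=0$ for $j<n-1$, and
\begin{equation}\label{eq:bottom}
P_{n,n-1}\,\beta_{n-1}=\beta_n\bR_n\qquad(n\geq1).
\end{equation}
The vector $D_j$ has top $j+mN$, while the $E_b$ with $b\leq q-2$ have tops below $mN$. Comparing tops gives $Q_{n,n+1}=1$ and $Q_{nj}=0$ for $j>n+1$.

\emph{Second line.} The span of all the $E_b$ is stable under $\bP$. Modulo this span we therefore have
\[
D_n\big(\bQ-V(\bP)\big)\equiv\sum_j\big(Q-V(P)\big)_{nj}D_j .
\]
The left side has bottom at least $n+1$, so the coefficients with $j\leq n$ vanish.

\emph{Third line.} For $k\leq p-1$, induction shows that $D_n\bQ^k-\sum_j(Q^k)_{nj}D_j$ is a combination of vectors $E_b\bQ^c$ with $b\leq q-2$ and $c\leq p-2$. Their tops are at most
\[
-1+(q-2)(p-1)+(p-2)=mN-1 .
\]
Hence
\[
D_n\big(\bP-\tilde V(\bQ)\big)=\sum_j\big(P-\tilde V(Q)\big)_{nj}D_j+w,
\]
where $w$ vanishes at all indices $\geq mN$. The left side has top $n-1+mN$, with entry $\theta_{n+mN}=\theta_n$. So the coefficient of $D_j$ vanishes for $j\geq n$, and it equals $t_n$ for $j=n-1\geq0$.

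By uniqueness, $P$ and $Q$ are the generating functions of mobiles. Equation \eqref{eq:bottom} now reads
\begin{equation}\label{eq:R}
R_n=\bR_n\,\frac{\tau_{n-1}\,\tau_{n+m}}{\tau_n\,\tau_{n+m-1}} .
\end{equation}

\subsection{Eventually periodic weights}\label{sec:eventually}

Assume now only that $t_d=\theta_d$ for large $d$. This time we start from the solution $P,Q$ of \eqref{eq:sys} and recover the vectors $D_n$ from it.

In this subsection and the next, $\bP,\bQ,S$ are restricted to indices $\geq0$. An identity holds \emph{in large rows} if it holds in all but finitely many rows. Such an identity may be multiplied on the right by any matrix, and on the left by a banded or upper triangular one. Identities in large columns behave symmetrically. Let $\mathcal M$ be the complete ring of integral matrices whose entries tend to $0$ uniformly as $|i-j|\to\infty$. A matrix \emph{preserves colors} if its entries vanish unless $i\equiv j\pmod m$.

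\smallskip
\emph{Step 1: two intertwiners.}
The triangular matrices $S\bP$ and $\bQ S^{T}$ are congruent modulo $\eps$ to invertible diagonal matrices, so they are invertible in $\mathcal M$. Put
\[
\bP^\dagger=(S\bP)^{-1}S,\qquad \bQ^\dagger=S^T(\bQ S^T)^{-1}.
\]
These are strictly upper and strictly lower triangular respectively. We have $\bP^\dagger\bP=\bQ\bQ^\dagger=1$. Also $\bP\bP^\dagger=1$ except in row $0$, and $\bQ^\dagger\bQ=1$ except in column $0$. Define
\[
U=\lim_{k\to\infty}(\bP^\dagger)^kP^k,\qquad L=\lim_{k\to\infty}Q^k(\bQ^\dagger)^k .
\]
Consecutive terms of the first sequence differ by $(\bP^\dagger)^{k+1}(P-\bP)P^k$, whose $n$th row involves only the rows of $P-\bP$ of index greater than $n+k$. So the limit exists in $\mathcal M$, and the rows of $U-1$ tend to $0$. In the same way $L$ exists, and the columns of $L-1$ tend to $0$.

Both matrices preserve colors. The matrix $L$ is lower triangular. The matrix $U$ is upper triangular and congruent modulo $\eps$ to an invertible diagonal matrix, hence invertible in $\mathcal M$. From $U=\bP^\dagger UP$ and $L=QL\bQ^\dagger$ we get $\bP U=UP$ outside row $0$, and $L\bQ=QL$ outside column $0$.

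We shall use the following observation.
\begin{itemize}
\item[$(*)$] If the rows of $Z$ tend to $0$ and $\bP Z=ZP$ in large rows, then $Z=0$ in large rows.
\end{itemize}
Indeed, $Z=\bP^\dagger ZP$ in large rows, so the norm of each large row is at most the supremum of the norms of the later rows.

Apply this to $Z=UQ-\bQ U$, whose rows tend to $0$. Let $C=\operatorname{diag}(\theta_i-\theta_{i+1})$. By \eqref{eq:comm}, in large rows,
\[
ZP-\bP Z=[\bP,\bQ]\,U-U\,[P,Q]=CU-UC=0,
\]
because $U$ preserves colors. Thus $UQ=\bQ U$ in large rows. Symmetrically, $Z'=PL-L\bP$ satisfies $QZ'-Z'\bQ=LC-CL=0$ in large columns. Then $Z'=QZ'\bQ^\dagger$ in large columns, and so $PL=L\bP$ in large columns.

\smallskip
\emph{Step 2: a kernel of finite rank.}
Let $K=1-UL$. It preserves colors, and $K_{ij}\to0$ as $i+j\to\infty$. By Step~1, the entries $[\bP,K]_{ij}$ and $[\bQ,K]_{ij}$ vanish when $i$ and $j$ are both large. By \eqref{eq:toeplitz}, the same holds for the commutators of $K$ with $X(S^m)$ and $H(S^m)$.

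Fix a color $c$ and set $k_{rs}=K_{c+mr,c+ms}$. Consider double sequences that tend to $0$ as $r+s\to\infty$, modulo those that vanish when $r$ and $s$ are both large. They form a module over $\KK[u^{\pm1},v^{\pm1}]$, where $u$ acts by $r\mapsto r+1$ and $v$ by $s\mapsto s-1$. We have just seen that $X(u)-X(v)$ and $H(u)-H(v)$ annihilate $k$. The action of $u-v$ is injective, since a sequence that is constant along diagonals and tends to $0$ must vanish. So $\Delta X$ and $\Delta H$ annihilate $k$.

By Lemma~\ref{lem:nodes}(ii), the submodule generated by $k$ is finite-dimensional. It is the direct sum of its primary components at the common zeros $(u,v)$ of $\Delta X$ and $\Delta H$. A nonzero component contains the eigenvector $(u^rv^{-s})_{r,s}$, which tends to $0$ only if $|u|<1<|v|$. By Lemma~\ref{lem:nodes}(i), only the points $(u_a,v_a)$ occur. They are simple, so the corresponding components are spanned by these eigenvectors. In other words, for large $i$ and $j$ with $i\equiv j\pmod m$,
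\begin{equation}\label{eq:K}
K_{ij}=\sum_{a=1}^Nc_{a,j}\,\frac{f_i(u_a)}{f_j(v_a)},
\end{equation}
where $c_{a,j}$ depends only on $a$ and on $j$ modulo $m$.

\smallskip
\emph{Step 3: the Darboux matrix.}
Let $J=U^{-1}$ and $\psi^{(a)}=Jf(u_a)$. The series defining $\psi^{(a)}$ converge because $|u_a|<1$, and $\psi^{(a)}_n\sim f_n(u_a)\neq0$ for large $n$. We have $J=L+JK$, with $L$ lower triangular. So \eqref{eq:K} gives, for large $n$,
\begin{equation}\label{eq:J}
\sum_{b\geq0}J_{n,n+mb}\,w^b=J_{nn}+\sum_a\frac{c_{a,n}\,\psi^{(a)}_n}{f_n(v_a)}\,\frac{w}{v_a-w}.
\end{equation}
Put $D=J\prod_a(S^m-v_a)$. Multiplying \eqref{eq:J} by $\prod_a(w-v_a)$ gives a polynomial of degree at most $N$. Thus, for large $n$, the $n$th row of $D$ is supported on $\{n,n+m,\dots,n+mN\}$. Since $S^m$ commutes with $\bP$ and $\bQ$ in large rows, Step~1 gives
\begin{equation}\label{eq:inter}
PD=D\bP,\qquad QD=D\bQ\qquad\text{in large rows.}
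\end{equation}
The second relation shows that $D_{n,n+mN}$ is eventually constant. It tends to $1$, so it is eventually equal to $1$.

Evaluating the same polynomial at $u_a$ and at $v_a$ gives, for large $n$,
\[
\big(Df(u_a)\big)_n=\psi^{(a)}_n\prod_b(u_a-v_b),\qquad
\big(Df(v_a)\big)_n=-c_{a,n}\,\psi^{(a)}_n\,v_a\prod_{b\neq a}(v_a-v_b).
\]
So $(Df(v_a))_n=\lambda_{a,n}(Df(u_a))_n$, where $\lambda_{a,n}$ is $m$-periodic in $n$. By \eqref{eq:eigen} and \eqref{eq:inter}, both $\phi=Df(u_a)$ and $\phi=Df(v_a)$ satisfy $(Q\phi)_n=\xi_n\phi_n$ for large $n$, with the same $\xi_n\neq0$. The $n$th row of $Q$ is supported on indices congruent to $n+1$ modulo $m$. It follows that $\lambda_{a,n+1}=\lambda_{a,n}$, and we call this common value $\lambda_a$.

For these amplitudes and for large $n$, the $n$th row of $D$ annihilates every $s^{(a)}$. It is therefore the vector $D_n$. Comparing bottoms in $PD=D\bP$ gives \eqref{eq:bottom}, so \eqref{eq:R} holds for all large $n$.

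\subsection{Algebraicity}\label{sec:alg}

Let $F\subset\KK$ be the subfield generated by $\eps$ and the weights. In characteristic $0$, an element of $\KK$ is algebraic over $F$ if and only if it is annihilated by every derivation $\partial$ of $\KK$ that vanishes on $F$. Fix such a derivation, which need not be continuous.

Applying $\partial$ to \eqref{eq:sys} shows that the family $y=(\partial P_{ij},\partial Q_{ij})$ satisfies $y=\eps\mathcal Ly$, where $\mathcal L$ has integral entries and finitely many of them in each row. So \emph{if $y$ is bounded, then $y=0$}. The same argument applies to the system for $\bP,\bQ$, and there boundedness follows from periodicity. Hence $\bP$ and $\bQ$ are algebraic over $F$, and so are $u_a$, $v_a$, $f_j(u_a)$ and $f_j(v_a)$.

Write $n=c+mk$ with $0\leq c<m$, and take $n$ large. By Cramer's rule, the entries of $D_n$ are obtained by evaluating finitely many fixed rational functions at the point $\big(\lambda_a(u_a/v_a)^k\big)_{a}$. These functions are regular at the origin, and their coefficients are algebraic over $F$. The point tends to $0$ as $n\to\infty$, and so does its derivative $\big((u_a/v_a)^k\partial\lambda_a\big)_a$. Therefore $D_n$ stays bounded and $\partial D_n\to0$.

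The top entries of $D$ equal $1$. Eliminating from the top in \eqref{eq:inter} thus expresses the entries in row $n$ of $P$ and $Q$ as fixed polynomials in the entries of $\bP$, $\bQ$ and the neighboring rows of $D$. So $y$ is bounded, and $y=0$. All entries of $P$ and $Q$ are algebraic over $F$.

Finally, $P\,\partial D=(\partial D)\,\bP$ in large rows. The argument for $(*)$, with $P$ and $\bP$ exchanged, gives $\partial D_n=0$ for large $n$. Hence $\lambda_a=(Df(v_a))_n/(Df(u_a))_n$ is algebraic over $F$ as well.

\section{Final result}\label{sec:final}

We have proved the following.

\begin{thm}\label{thm:main}
Let $N=(pq-p-q)/m\geq1$, and let $g_q$, $\tilde g_p$ and all $t_d$ be nonzero. Assume that $t_d=\theta_d$ for large $d$, where $\theta$ is $m$-periodic. Let $A_j,B_j$ be the solution of \eqref{eq:AB} and $\bR_j=B_j(0)$. Let $(u_a,v_a)$ be the points of Lemma~\ref{lem:nodes}, let $f_n$ be given by \eqref{eq:f}, and put
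\[
\tau_n=\det_{\substack{1\leq a\leq N\\0\leq b<N}}\Big(f_n(v_a)\,v_a^b-\lambda_af_n(u_a)\,u_a^b\Big).
\]
\begin{enumerate}
\item[(i)] If $t_d=\theta_d$ for all $d\geq1$, then with $\lambda_1=\dots=\lambda_N=1$ we have
\[
R_n=\bR_n\,\frac{\tau_{n-1}\,\tau_{n+m}}{\tau_n\,\tau_{n+m-1}}\qquad\text{for all }n\geq1 .
\]
\item[(ii)] In general, the same formula holds for all large $n$, with amplitudes $\lambda_a$ that are algebraic over the field $F$ generated by $\eps$ and the weights.
\item[(iii)] All the series $R_i$, and hence by \eqref{eq:G} all the two-point functions $G_i$, are algebraic over $F$.
\end{enumerate}
\end{thm}

No genericity assumption on the weights is needed. We describe two special cases.

For bipartite maps we have $m=p=2$ and $N=q/2-1$. Here $B_j=\bR_j+\eps\tilde g_2u$. The function $B_0B_1/u=(H+\theta_0)(H+\theta_1)/X$ takes the same value at $u_a$ and $v_a$, which forces $(\eps\tilde g_2)^2u_av_a=\bR_0\bR_1$. Write $\eps\tilde g_2u_a=\sqrt{\bR_0\bR_1}\,x_a$ and $c=\sqrt{\bR_0/\bR_1}$. Then
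\[
\frac{u_a}{v_a}=x_a^2,\qquad \frac{A_0(u_a)}{A_0(v_a)}=\frac{B_1(v_a)}{B_1(u_a)}=\frac{\gamma_a}{x_a},\qquad\text{where }\gamma_a=\frac{c+x_a}{1+cx_a}.
\]
Up to factors that cancel in $R_n$, the determinants of case (i) are
\[
\tau_{2i-1}\propto\det\big(x_a^{i+b}-x_a^{-(i+b)}\big),\qquad
\tau_{2i}\propto\det\big(\gamma_ax_a^{i+b}-x_a^{-(i+b+1)}\big).
\]
These are the two kinds of determinants found in \cite{FG}.

The size $N$ equals $1$ when $(m,p,q)$ is $(1,2,3)$, $(2,2,4)$ or $(3,3,3)$, and also when $p$ and $q$ are exchanged. These cases contain triangulations, quadrangulations and Eulerian triangulations. With $\varrho_n=\lambda_1f_n(u_1)/f_n(v_1)$ we get
\[
R_n=\bR_n\frac{(1-\varrho_{n-1})(1-\varrho_{n+m})}{(1-\varrho_n)(1-\varrho_{n+m-1})},\qquad\varrho_{n+m}=\frac{u_1}{v_1}\,\varrho_n .
\]
For $m=3$ and $\lambda_1=1$, this is the product form guessed in \cite{FG} for the tricolored problem.

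Suppose moreover that $\theta$ is constant, so that $A_j=A$ and $\bR_j=\bR$. Put $x=A(v_1)/A(u_1)$. The equation $X(u_1)=X(v_1)$ gives $u_1/v_1=x^m$, and therefore
\begin{equation}\label{eq:one}
R_n=\bR\,\frac{(1-\lambda x^n)(1-\lambda x^{n+m+1})}{(1-\lambda x^{n+1})(1-\lambda x^{n+m})},\qquad\lambda=\lambda_1 .
\end{equation}
Here $x$ is a nonzero algebraic power series in $\eps$ without constant term.

\section{Other colorings}\label{sec:converse}

\subsection{The exact range of algebraicity}

A \emph{coloring of distances} is a map $\kappa$ from the positive integers to a finite set $\{1,\dots,r\}$. We take $t_d=z_{\kappa(d)}$ and $\eps=1$. The $z_j$, the $\tilde g_k$ for $k=m,2m,\dots,p$, and the $g_k$ for $k=m,2m,\dots,q$ are independent variables. Then $R_i$ and $G_i$ are power series in the face weights, with coefficients polynomial in the $z_j$. A series is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional space over the field of rational functions.

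\begin{thm}\label{thm:converse}
Let $N\geq1$ and let $\kappa$ be any coloring of distances. If $m\geq4$, assume that $\kappa$ refines the canonical coloring, that is, $\kappa(d)=\kappa(d')$ implies $d\equiv d'\pmod m$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa(d+m)=\kappa(d)$ for all large $d$.
\item[(b)] All the series $G_i$ and $R_i$ are algebraic.
\item[(c)] $G_1$ is D-finite.
\item[(d)] At least one of the series $R_i$ is D-finite.
\end{enumerate}
\end{thm}

For instance, weight the vertices of bipartite maps according to their distance modulo $\ell$. The result is algebraic for $\ell=1$ and $\ell=2$, and it is not D-finite for any $\ell\geq3$. For general maps, even the parity of the distance leads to a series that is not D-finite.

We use the standard closure properties of D-finite series \cite[Section~2]{Lip}. Algebraic series are D-finite. The class is stable under sums, products and derivatives, and under specializations and algebraic substitutions whenever they are defined.

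Theorem~\ref{thm:main} shows that (a) implies (b), since setting $\eps=1$ is harmless when the face weights are variables. Clearly (b) implies (c), and (c) implies (d). For the rest of this section we assume that (a) fails while some $R_i$ is D-finite, and we derive a contradiction.

\subsection{Reduction to determinants of size one}

We set all face weights to zero except two. If $m=1$ we keep $\tilde g_2$ and $g_3$, and if $m=2$ we keep $\tilde g_2$ and $g_4$; when $q=2$, we exchange dark and light in these choices. If $m\geq3$ we keep $\tilde g_m$ and $g_m$. For $m\leq3$, the resulting family has $N=1$.

Let $m\geq4$ and $g=g_m\tilde g_m$. Then \eqref{eq:sys} reduces to
\begin{equation}\label{eq:mm}
R_d=t_d+g\sum_{\substack{j\geq0\\ j<d<j+m}}\ \prod_{j<k<j+m}R_k\qquad(d\geq1).
\end{equation}
Choose a set $\Sigma$ of three residues modulo $m$ that contains $0$, the residue of $i$, and a residue on which $\kappa$ is not eventually constant. For all $d$ with residue outside $\Sigma$, set $t_d=1/\delta$. This is possible because $\kappa$ refines the residues. Replace $g$ by $\delta^{m-3}g$. Put $\hat R_d=R_d$ if the residue of $d$ is in $\Sigma$, and $\hat R_d=\delta R_d$ otherwise.

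The product in \eqref{eq:mm} contains every residue exactly once, except that of $j$. The $j$th term therefore becomes $g\prod\hat R_k$ if the residue of $j$ is in $\Sigma$, and $\delta g\prod\hat R_k$ otherwise. So all the $\hat R_d$ are power series in $g$ with coefficients polynomial in $\delta$ and the remaining $z_j$.

At $\delta=0$ we get $\hat R_d=1$ for residues outside $\Sigma$. Renumber the nonnegative integers with residue in $\Sigma$ as $0,1,2,\dots$. The other $\hat R_d$ then satisfy \eqref{eq:mm} with $m=3$. The induced coloring is not eventually $3$-periodic, and the limit of $R_i$ is D-finite. We are thus reduced to the case $m=3$.

\subsection{First order perturbation}

We may now assume that $N=1$, and we set both face weights equal to $\eps$. Some color class $\mathcal A$ of $\kappa$ has an indicator function that is not eventually $m$-periodic. Give the weight $1+\eta$ to this class and $1$ to all others, and differentiate at $\eta=0$. From now on, derivatives are evaluated at $t_1=t_2=\dots=1$. At that point $R_i$ is algebraic, so
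\begin{equation}\label{eq:sum}
\sum_{d\in\mathcal A}\frac{\partial\log R_i}{\partial t_d}\quad\text{is D-finite in }\eps .
\end{equation}
Each single term of this sum is algebraic, by Theorem~\ref{thm:main}(iii) applied with only $t_d$ free.

By \eqref{eq:sym}, the term of index $d>i$ equals $\partial\log R_d/\partial t_i$. To compute it, let $t_i=s$ be an indeterminate and let all other vertex weights be $1$. Then \eqref{eq:one} holds for all large $n$, with $\bR$ and $x$ independent of $s$. It implies
\[
\lambda=\lim_{n\to\infty}\frac{1-R_n/\bR}{x^n(1-x)(1-x^m)} .
\]
So $\lambda$ is a Laurent series in $\eps$ whose coefficients are polynomials in $s$, and $\lambda=1$ at $s=1$ by Theorem~\ref{thm:main}(i). We may therefore differentiate \eqref{eq:one} coefficientwise. Put $h=\partial_s\lambda|_{s=1}$ and $\rho_d=x^d/(1-x^d)$. There is $d_0>i$ such that
\begin{equation}\label{eq:response}
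\frac{\partial\log R_i}{\partial t_d}=-h\,\big(\rho_d-\rho_{d+1}-\rho_{d+m}+\rho_{d+m+1}\big)\qquad(d\geq d_0).
\end{equation}

This identity shows that $h$ is algebraic. It also shows that $h\neq0$. Indeed, \eqref{eq:one} with $\lambda=1$ gives $G_d=R_d-R_{d-1}\neq0$. So some pointed hypermap of our family has a vertex at distance $d$, and hence one at distance $i$. Its mobile contributes to the left side of \eqref{eq:response}, where all contributions are positive.

Let $\chi$ be the indicator function of $\mathcal A\cap[d_0,\infty)$, and set
\begin{equation}\label{eq:a}
a_d=\chi_d-\chi_{d-1}-\chi_{d-m}+\chi_{d-m-1},\qquad\Lambda(x)=\sum_{d\geq1}a_d\,\frac{x^d}{1-x^d}.
\end{equation}
By \eqref{eq:sum} and \eqref{eq:response}, $\Lambda(x(\eps))$ is D-finite in $\eps$. The field $\mathbb C(\eps,x)$ is finite over both $\mathbb C(\eps)$ and $\mathbb C(x)$, and it contains $dx/d\eps\neq0$. Hence $\Lambda$ is D-finite in $x$. This contradicts the following lemma, proved in Appendix~\ref{app:lambert}, and completes the proof of Theorem~\ref{thm:converse}.

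\begin{lem}\label{lem:lambert}
Let $\chi:\ZZ\to\{0,1\}$ vanish for $d\leq0$, and define $\Lambda$ by \eqref{eq:a}. If $\Lambda$ is D-finite, then $\chi_{d+m}=\chi_d$ for all large $d$.
\end{lem}

\section{Conclusion}\label{sec:conclusion}

We have computed the two-point function of hypermaps with bounded face degrees and with one weight for each of their canonical vertex colors. We have also shown that, among the refinements of this coloring by distance, exactly the finite modifications keep the two-point function algebraic. The divisibility of the face degrees by $m$ shows up in both halves of the argument. It makes the intertwiners commute with $[\bP,\bQ]$, and it produces the difference of step $m$ in \eqref{eq:a}, which annihilates the periodic weights.

Some questions remain. The amplitudes in Theorem~\ref{thm:main}(ii) are shown to be algebraic, but we have no closed form for them. The proof of Theorem~\ref{thm:converse} uses the smallest nontrivial face degrees. It applies to any family in which these are allowed with free weights, but not, for example, to hexangulations alone. For $m\geq4$, it also leaves out the colorings that do not refine the canonical one. In these cases the Lambert series $\Lambda$ is replaced by a sum involving determinants of size $N>1$. We expect the same dichotomy, but we have not proved it.

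\appendix

\section{The double points}\label{app:nodes}

We prove Lemma~\ref{lem:nodes}. By \eqref{eq:AB}, the constant terms of $A_j$ and $B_j$ are $1$ and $\bR_j\sim\theta_j$, and all their other coefficients have absolute value at most $|\eps|$. The coefficient of $u^{p/m}$ in $B_j$ is $\eps\tilde g_p$. The coefficient of $u^{-q/m}$ in $A_j$ is
\[
\alpha_j=\eps g_q\bR_j\bR_{j-1}\cdots\bR_{j-q+2},\qquad|\alpha_j|=|\eps| .
\]

(i) Let $(u,v)$ be a solution with $0<|u|<1<|v|$. Then $A_j(v)\sim1$, so $X(v)\sim v$ and $|X(u)|>1$. This forces $|\eps u^{-q/m}|>1$, and then $A_j(u)\sim\alpha_ju^{-q/m}$ for all $j$. Since $B_j(u)\sim\theta_j$, we get $H(u)\sim\theta_1\alpha_0u^{-q/m}$ and $|H(u)|>1$. The equality $H(v)=H(u)$ in turn forces $|\eps v^{p/m}|>1$ and $H(v)\sim\eps\tilde g_pv^{p/m}$. Thus
\begin{equation}\label{eq:binomial}
v\sim\alpha_0\cdots\alpha_{m-1}\,u^{1-q},\qquad\eps\tilde g_p\,v^{p/m}\sim\theta_1\alpha_0\,u^{-q/m}.
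\end{equation}
Since $(q-1)p/m-q/m=N$, these relations give $|u|=|\eps|^{p/N}$ and $|v|=|\eps|^{-q/N}$.

Conversely, for these absolute values we have $|\eps u^{-q/m}|=|\eps v^{p/m}|=|\eps|^{-\gamma}>1$, so all the estimates above apply. Substitute $u=\eps^{p/N}\hat u$ and $v=\eps^{-q/N}\hat v$, and normalize both equations. They become equations with integral coefficients, whose reductions have the form
\[
\hat v=c_1\hat u^{1-q},\qquad\hat v^{p/m}=c_2\hat u^{-q/m},\qquad c_1,c_2\in\Bbbk^* .
\]
The reduced system has exactly $N$ solutions in $(\Bbbk^*)^2$, all simple, and the values of $\hat u$ are the $N$th roots of a constant. By Hensel's lemma, each of them lifts to a unique solution, which is simple. Finally, $\gcd(q-1,N)=\gcd(q-1,q/m)=1$. So the $N$ reduced values of $\hat v$ are distinct, which means that $|v_a-v_b|=|v_a|$ for $a\neq b$.

(ii) Otherwise $\Delta X$ and $\Delta H$ vanish on an irreducible curve. This curve is not the diagonal, since $\Delta X(u,u)=X'(u)$ is not identically zero. On the curve we have $X(u)=X(v)$, so $v$ is not constant, and it has a pole at some place, of order $e'$ say. At this place $u$ has a pole or a zero.

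If $u$ has a pole, then $u=v$ identically, because $1/X$ is a local coordinate at infinity. This has been excluded. If $u$ has a zero of order $e$, comparing the poles of $X$ and of $H$ gives $e(q-1)=e'$ and $eq=e'p$. Then $pq-p-q=0$, contrary to $N\geq1$. \qed

\section{A lemma on Lambert series}\label{app:lambert}

We prove Lemma~\ref{lem:lambert}. Boundedness of the $a_d$ alone would not suffice, since $\sum_d\mu(d)x^d/(1-x^d)=x$ for the M\"obius function $\mu$. Rivin \cite{Ri} has shown that a rational Lambert series with eventually linearly recurrent coefficients $a_d$ is a finite sum. No recurrence is available here, and we use the form of \eqref{eq:a} instead.

Put $b_d=\chi_d-\chi_{d-m}$, so that $a_d=b_d-b_{d-1}$. If $b_d=b_{d+m}$, then $2b_d=\chi_{d+m}-\chi_{d-m}\in\{0,\pm1\}$, and so $b_d=0$. This has two consequences.
\begin{enumerate}
\item If $a$ has finite support, then $b_d=0$ for large $d$. It therefore suffices to prove that $a$ has finite support.
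\item If $a_{d+j}=0$ for all $j$ with $0<|j|\leq m$, then $b_d=b_{d-1}=0$, and so $a_d=0$.
\end{enumerate}

Write $\Lambda=\sum_nc_nx^n$. The coefficients $c_n=\sum_{d\mid n}a_d$ are integers, and $c_n=o(n)$. By the P\'olya--Carlson theorem \cite{Ca}, a series with integer coefficients that converges in the open unit disk either has the unit circle as a natural boundary, or is a polynomial divided by a power of some $1-x^k$. A D-finite series has only finitely many singularities, so the second case holds. Thus $c_n$ is eventually a quasi-polynomial, and it is eventually periodic because $c_n=o(n)$. Say that $c_n=\bar c_n$ for $n\geq n_0$, where $\bar c$ has period $M$.

By M\"obius inversion, $a_d=\sum_{e\mid d}\mu(e)c_{d/e}$. Let $\pi\geq n_0$ be a prime with $\pi\equiv1\pmod M$. If $\pi^2$ divides $d$, then
\begin{equation}\label{eq:zero}
a_d=\sum_{e\mid d,\ \pi\nmid e}\mu(e)\big(c_{d/e}-c_{d/(e\pi)}\big)=0,
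\end{equation}
because the two indices are at least $n_0$ and are congruent modulo $M$.

Fix $n\geq1$ and an integer $r\geq1$ coprime to $M$. For $0<|j|\leq m$, choose distinct primes $\pi_j\equiv1\pmod M$, all larger than $n_0$, $n$ and $m$. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $\ell>\max(n,n_0,m)$ such that
\[
\ell\equiv r\pmod M,\qquad n\ell\equiv-j\pmod{\pi_j^2}\quad\text{for all }0<|j|\leq m .
\]
By \eqref{eq:zero} we have $a_{n\ell+j}=0$ for all these $j$, and so $a_{n\ell}=0$ by (2). On the other hand,
\[
a_{n\ell}=\sum_{e\mid n}\mu(e)\big(c_{\ell n/e}-c_{n/e}\big)=\sum_{e\mid n}\mu(e)\big(\bar c_{rn/e}-c_{n/e}\big).
\]
The last sum therefore vanishes for every $n$. By M\"obius inversion, $c_n=\bar c_{rn}$ for all $n\geq1$ and all $r$ coprime to $M$. Hence $c_n=c_{\gcd(n,M)}$, that is,
\[
\sum_{d\mid n}a_d=\sum_{d\mid n,\ d\mid M}a_d\qquad\text{for all }n\geq1 .
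\]
It follows that $a_d=0$ unless $d$ divides $M$. So $a$ has finite support, and (1) concludes the proof. \qed

\end{document}
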